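\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist{noitemsep,topsep=4pt}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\mbu}{\mathbf{u}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfz}{\mathfrak{z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mrd}{\mathop{}\!\mathrm{d}}
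\newcommand{\scal}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\title{Gauge field marginal of a non-Abelian Higgs model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two-dimensional lattice Higgs models with an arbitrary compact connected structure group and with Villain or Wilson action. Our first result is a non-Abelian quantitative diamagnetic inequality: on a torus or cylinder, the holonomies around disjoint rectangles have joint Gaussian tails at the scale of the pure gauge theory, whatever the Higgs potential. Our second result is ultraviolet stability of the gauge field marginal. In a suitable gauge, its H\"older--Besov-type norms have Gaussian tails, uniformly in the lattice spacing, the volume, the representation and the potential. For Abelian groups and radial potentials the same bound holds on the Dirichlet square. This strengthens a theorem of Chandra and Chevyrev, who obtained polynomial moments for $U(1)$ with Villain action. We also show that the bound fails on the Dirichlet square for general invariant potentials.

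\smallskip\noindent{\small\emph{Keywords:} Lattice gauge theory, Yang--Mills--Higgs model, diamagnetic inequality, Gaussian domination, gauge fixing, ultraviolet stability.}

\noindent{\small\emph{MSC classification:} 81T13, 81T25, 60E15.}
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Yang--Mills--Higgs model couples a connection $A$, with compact structure group $G$, to a scalar field $\Phi$ with values in a representation $H$ of $G$. Its Euclidean version is the formal probability measure proportional to
\[
\exp\Big(-\int \tfrac12|F_A|^2+|\mrd_A\Phi|^2+V(\Phi)\Big)\,\mathcal DA\,\mathcal D\Phi\;,
\]
where $F_A$ is the curvature and $V$ is a $G$-invariant potential. We work in two dimensions.

For $G=U(1)$, the model was constructed by Brydges--Fr\"ohlich--Seiler \cite{BFS79,BFS81} and by King \cite{King}. Recent approaches use the Langevin dynamic \cite{BC24}, a variational formula \cite{BCCKM}, and forward--backward equations \cite{He}. In the non-Abelian case, Bringmann--Cao--Hairer--Zhao \cite{BCHZ} have now constructed the measure on the torus, for a quartic potential, as the invariant measure of the Langevin dynamic. For the pure gauge theory, representations as a distributional $1$-form of almost optimal regularity are obtained in \cite{Che19,CS23,CKM,DN}. See also \cite{KK} for fermionic matter.

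Each of these constructions of a Higgs model treats a fixed renormalised potential. Chandra and Chevyrev \cite{CC} found an estimate of a different kind. For $G=U(1)$, the Villain action and a Dirichlet Higgs field on the unit square, they bound every moment of the gauge-fixed lattice gauge field by a constant that depends on neither the lattice spacing nor the radial potential. Their proof writes the gauge field marginal as a Gaussian measure times a density of positive type, which is special to Abelian groups. They ask about the Wilson action and suggest an extension to infinite volume.

In this paper we prove such an estimate for every compact connected group. We consider lattice fields $(\g,\boldsymbol\phi)$ at spacing $\eps=2^{-N}$, $N\ge1$, with law
\begin{equation}\label{eq:model}
\frac1Z\prod_{p}Q(g(\partial p))\prod_{\{x,y\}}e^{-|\pi(g_{xy})\phi_y-\phi_x|^2}\,\mrd g\prod_x\rho_x(\mrd\phi_x)\;.
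\end{equation}
The products run over plaquettes, bonds and sites, $Q$ is the Villain or Wilson weight, and $\pi$ is an orthogonal representation of $G$ on a finite-dimensional space $H$. Each $\rho_x$ is a finite non-zero $G$-invariant measure on $H$, for instance $e^{-\eps^2V(\phi)}\mrd\phi$, and may depend on $N$ in any way. The choice $\rho_x=\delta_0$ imposes a Dirichlet condition at $x$. Details are in Section~\ref{sec:model}. We treat two settings.
\begin{itemize}
\item[(P)] The lattice is a torus or a cylinder of any size, periodic in the second coordinate, and $\rho_x$ depends only on the first coordinate of $x$. The group, the representation and the invariant measures are arbitrary.
\item[(A)] The lattice is the unit square, $G$ is Abelian, $\pi$ is unitary, and each $\rho_x$ is radial.
\end{itemize}
The model of \cite{CC} belongs to setting (A).

Our first main result is a non-Abelian quantitative diamagnetic inequality. Write $d=\dim G$, and let $|k|_G$ be the distance from $k\in G$ to the identity.

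\begin{theorem}\label{thm:dia}
Assume \textup{(P)}. Let $r_1,\dots,r_m\subset[0,1]^2$ be lattice rectangles with disjoint interiors, where $r_j$ has width $a_j$, height $b_j$ and area $|r_j|$. Then
\[
\E\exp\Big(c\sum_{j=1}^m\frac{|\g(\partial r_j)|_G^2}{|r_j|}\Big)\le\prod_{j=1}^mC\,a_j^{-d\,b_j}\;,
\]
where $c,C>0$ depend only on $G$.
\end{theorem}

The factor $a_j^{-db_j}$ is bounded when $b_j\le a_j$, and is always at most $|r_j|^{-d}$. Our second main result concerns the norms $|\cdot|_\beta$ of \cite{Che19}, recalled in Section~\ref{sec:forms}. Here $\g$ is restricted to the unit square, and $\mathfrak G$ is the group of gauge transformations on that square.

\begin{theorem}\label{thm:main}
Assume \textup{(P)} or \textup{(A)}. There is a $\mathfrak G$-valued measurable function $\mbu$ of $\g$ such that, for every $\beta\in(0,1)$,
\[
\E\exp\big(c\,|\log\g^{\mbu}|_\beta^2\big)\le C\;.
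\]
The constants $c,C>0$ depend only on $G$ and $\beta$. In particular, they do not depend on $N$, the volume, $(H,\pi)$ or $(\rho_x)$.
\end{theorem}

Theorem~\ref{thm:main} contains the ultraviolet stability theorem of \cite{CC}. It upgrades the moments there to Gaussian tails, and it covers non-Abelian groups, the Wilson action and arbitrary volumes. Neither the range $\beta<1$ nor the square in the exponent can be improved in general (Remark~\ref{rem:sharp}). Gaussian integrability in the weaker norm of $\mathcal C^{-\kappa}$ was shown in \cite{BCCKM} for $U(1)$ and a fixed polynomial potential. We know of no earlier bound in these norms for a non-Abelian group that is uniform in the potential.

One would like a single statement covering both settings, namely arbitrary invariant potentials on the Dirichlet square. That statement is false, even for $U(1)$.

\begin{proposition}\label{prop:counter}
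Let $U(1)$ act on $H=\R\oplus\C^2$, trivially on $\R$ and by multiplication on $\C^2$. For each $N\ge3$ there is an invariant probability measure $\rho$ on $H$ with the following property. Consider \eqref{eq:model} on the unit square, with $\rho_x=\rho$ at interior sites and $\rho_x=\delta_0$ at boundary sites. Then, with probability at least $\frac12$, we have $|\log\g^u|_\beta\ge2^{N\beta}/8$ for all $u\in\mathfrak G$ and $\beta\in(0,1)$.
\end{proposition}

The proof of Theorem~\ref{thm:dia} occupies Sections~\ref{sec:transfer} and~\ref{sec:dia}. It replaces the loop expansion of \cite{CC} by positivity of the transfer operator \cite{OS}, which Seiler \cite{Sei} used to bound Wilson loops from below. We adapt the Gaussian domination of Fr\"ohlich--Simon--Spencer \cite{FSS} and its H\"older-inequality form \cite{FILS}. A deterministic shift of the field cannot detect a non-Abelian holonomy. We therefore cut each layer of plaquettes in half and apply a shift that depends on the field along the cut. This controls one layer up to a constant factor. An operator inequality in the spirit of Lyons--Zheng \cite{LZ} then prevents these factors from accumulating.

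To deduce Theorem~\ref{thm:main}, we prove a deterministic gauge fixing theorem in Section~\ref{sec:gauge}. Its local step is a variant of the dyadic Landau gauge of \cite{Che19,CC}, but requires only the sizes of rectangle holonomies. We apply it on a partition of the square adapted to the field. The resulting bound is linear in quantities with Gaussian tails.

\begin{remark}
Our results leave open the case of a non-Abelian group with a radial potential on the Dirichlet square. As in \cite{CC}, we make no claim about the Higgs marginal or about uniqueness of a continuum limit.
\end{remark}

\subsection{Notation}

Let $\M$ be the space of complex $n\times n$ matrices, with real inner product $\scal{A,B}=\Re\Tr A^*B$ and norm $|\cdot|$. We fix a closed connected subgroup $G\subset U(n)$ with the induced bi-invariant metric. Its Lie algebra is $\mfg\subset\M$, and $\mfz$ is the centre of $\mfg$. The function $|k|_G$ is subadditive, conjugation invariant, and comparable to $|k-1|$. We fix a Borel map $\log\colon G\to\mfg$ with $\exp(\log k)=k$ and $|\log k|=|k|_G$. Integrals over $G$ use the Haar probability measure.

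Constants $c,C>0$ depend only on $G$ and on any displayed subscripts, and may change from line to line. For operators, $\|\cdot\|$ is the operator norm, $\|\cdot\|_p$ is the Schatten norm, and $\Re T=\frac12(T+T^*)$. We use H\"older's inequality for Schatten norms freely; see \cite{Sim}.

\section{Definition of the model}\label{sec:model}

In setting (A), the lattice is $\Lambda=\eps\Z^2\cap[0,1]^2$. In setting (P), it is $\Lambda=\Lambda_1\times(\eps\Z/L\Z)$, where $L\ge1$ is an integer and $\Lambda_1$ is a finite discrete interval or circle of spacing $\eps$ and length at least $1$. In the periodic case we pull fields back to $[0,1]^2$, and gauge transformations on this square need not be periodic.

A \emph{gauge field} assigns $g_{xy}\in G$ to each oriented bond, with $g_{yx}=g_{xy}^{-1}$. A map $u$ from sites to $G$ acts by $g^u_{xy}=u_xg_{xy}u_y^{-1}$ and $\phi^u_x=\pi(u_x)\phi_x$. We write $g(\ell)$ for the ordered product along a path $\ell$. For a rectangle $r$, the loop $\partial r$ runs counter-clockwise from the lower-left corner. The number $|g(\partial r)|_G$ is gauge invariant, and it is subadditive when $r$ is cut into two rectangles.

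For $t>0$, the \emph{Villain weight} is the heat kernel $p_t$ of $\frac12\Delta$ on $G$. The \emph{Wilson weight} is the probability density proportional to $e^{-|k-1|^2/2t}$. Both are class functions and are invariant under inversion. In \eqref{eq:model}, $Q$ is one of these weights with $t=\eps^2$.

\section{Transfer operators}\label{sec:transfer}

In this section we factorise the transfer operator and derive the operator inequalities needed in Section~\ref{sec:dia}.

\subsection{Cutting a plaquette in half}

We use the following standard heat kernel estimates, uniform in $t\in(0,1]$. First,
\begin{equation}\label{eq:heat}
p_t(k)\le Ct^{-d/2}e^{-c|k|_G^2/t}\;,\qquad|\nabla\log p_t(k)|\le C/t
\end{equation}
for all $k\in G$; see \cite{LY} and \cite[Ch.~5]{Hsu}. Second, on a fixed neighbourhood of the identity,
\begin{equation}\label{eq:heat2}
\log p_t(k)+\tfrac d2\log t+|k|_G^2/2t\quad\text{is bounded in $C^1$;}
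\end{equation}
see \cite[Thm.~1.1]{Lud}. For a measure $\nu$ on $G$, we write $(\nu*Q)(k)=\int Q(kz^{-1})\nu(\mrd z)$.

\begin{lemma}\label{lem:weights}
There are $c_0,C>0$ with the following property. Let $Q$ be the Villain or Wilson weight with parameter $t\in(0,1]$. Then there exist a set $\cS\subset\M$ with a $\sigma$-finite measure $\mrd s$, positive functions $(q_s)_{s\in\cS}$ on $G$, and a conjugation invariant probability measure $\nu$ on $G$, such that the following hold for all $k,g,g'\in G$ and $s\in\cS$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $|k-1|\le2|k-s|$ and $Q(g'g^{-1})=\iint q_s(g\eta^{-1})q_s(g'\eta^{-1})\mrd\eta\mrd s$.
\item For $v\in\mfg$ with $|v|\le c_0$,
\begin{align*}
t\log\frac{Q(ke^{-v})}{Q(k)}&\ge\scal{v,k-1}-C|v|\big(|v|+t+|k-1|^2\big)\;,\\
t\log\frac{q_s(ke^{-v})}{q_s(k)}&\ge2\scal{v,k-1}-C|v|\big(|v|+t+|k-s|^2\big)\;.
\end{align*}
\item We have $Q(k)e^{c_0|k-1|^2/t}\le C(\nu*Q)(k)$ and
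\[
\iint q_s(g\eta^{-1})q_s(g'\eta^{-1})e^{c_0|g'\eta^{-1}-s|^2/t}\mrd\eta\mrd s\le C(\nu*Q)(g'g^{-1})\;.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For the Villain weight, take $\cS=\{1\}$ and $q_1=p_{t/2}$, so that (a) is the semigroup property. For $k$ near the identity, \eqref{eq:heat2} gives
\[
t\log\frac{p_t(ke^{-v})}{p_t(k)}=\scal{v,\log k}+O(|v|^2+t|v|)\;,
\]
and $\log k=k-1+O(|k-1|^2)$. For all other $k$, the left-hand side is at least $-C|v|$ by \eqref{eq:heat}. This proves the first bound in (b). The second is the first with $t/2$ in place of $t$.

For the Wilson weight, start from the Gaussian identity
\begin{equation}\label{eq:gauss}
e^{-|g-g'|^2/2t}=\mathrm{const}\int_\M e^{-|g-y|^2/t}e^{-|g'-y|^2/t}\mrd y\;.
\end{equation}
Almost every $y\in\M$ has a unique nearest point $\eta\in G$. Write $y=s\eta$, where $s$ lies in the set $\cS$ of matrices whose unique nearest point is $1$. Lebesgue measure is invariant under right multiplication by $G$, so it factorises as $\mrd\eta\mrd s$. Take $q_s(k)$ proportional to $e^{-|k-s|^2/t}$. Since $|s-1|\le|k-s|$, we obtain (a).

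Now $\scal{kv,1}=-\scal{v,k-1}$, which gives the first bound in (b). Moreover $s-1\perp\mfg$ for $s\in\cS$. Hence
\[
t\log\frac{q_s(ke^{-v})}{q_s(k)}=2\scal{k(e^{-v}-1),s}=2\scal{v,k-1}-2\scal{(k-1)v,s-1}+O(|v|^2|s|)\;.
\]
Since $|s|\le C+|k-s|$, the second bound follows.

It remains to prove (c). For small $c_0$, both left-hand sides are at most $Ct^{-d/2}e^{-c_1|k|_G^2/t}$ for some $c_1>0$, where $k=g'g^{-1}$ in the second case. This follows from \eqref{eq:heat} for the Villain weight, and from the Gaussian integral \eqref{eq:gauss} for the Wilson weight. Let $\nu$ have density proportional to $e^{-c_1|k|_G^2/2t}$. Both weights satisfy $Q(z)\ge ct^{-d/2}$ for $|z|_G\le\sqrt t$. Therefore $(\nu*Q)(k)\ge ct^{-d/2}e^{-c_1(|k|_G^2+t)/t}$, which proves (c).
\end{proof}

\subsection{Rows and frames}

For the rest of this section we assume (P). The number of rows is $M=L/\eps$, which is even.

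Fix a possibly empty family $J$ of lattice intervals in $[0,1]$ with disjoint interiors, and let $a_j$ be the length of $j\in J$. To each $j$ we attach two auxiliary links, called \emph{frames}. One points into the left endpoint of $j$, and the other points out of the right endpoint. The \emph{chain} of $j$ is the ordered list consisting of the left frame, the $a_j/\eps$ bonds of $j$, and the right frame. We write $e\in j$ if the link $e$ belongs to this chain.

Let $E$ consist of the rightward bonds of one row together with all frames. For a bond $e$, set $t_e=\eps^2$ and $Q_e=Q$. For a frame $e\in j$, set $t_e=a_j\eps$ and $Q_e=p_{t_e}$. Then
\[
\tau_j:=\sum_{e\in j}t_e=3a_j\eps\;,\qquad\sum_{j\in J}\tau_j\le3\;.
\]

Row configurations are pairs $(\xi,\phi)\in G^E\times H^{\Lambda_1}$. Let $\mathcal H_J$ be the $L^2$ space of $\mrd\xi\prod_x\rho_x(\mrd\phi_x)$. The group $G^{\Lambda_1}$ acts by gauge transformations, which are trivial at the free ends of the frames. Let $P$ be the orthogonal projection onto invariant functions. The ordered product $\Gamma_j(\xi)=\prod_{e\in j}\xi_e$ is invariant. Define
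\[
W=\prod_{(x,y)}e^{-|\pi(\xi_{xy})\phi_y-\phi_x|^2}\;,\quad\mathsf K(\phi,\phi')=\prod_{x\in\Lambda_1}e^{-|\phi_x-\phi'_x|^2}\;,\quad\mathsf Q(\xi,\xi')=\prod_{e\in E}Q_e(\xi'_e\xi_e^{-1})\;,
\]
where the first product is over the rightward bonds of the row. We identify kernels with integral operators. For a bounded kernel $\mathsf k$ on $G^E$, set
\[
T[\mathsf k]=PW^{1/2}(\mathsf k\otimes\mathsf K)W^{1/2}P\;,\qquad T_J=T[\mathsf Q]\;.
\]
These operators have bounded kernels, so they are Hilbert--Schmidt.

Since $W$, $\mathsf K$ and $\mathsf Q$ commute with the group action, one copy of $P$ in $T_J$ can be dropped. Write the other as an average over $u\in G^{\Lambda_1}$, and read $u_x$ as the variable on the vertical bond above $x$. The kernel of $T_J$ is then the weight in \eqref{eq:model} of one layer of plaquettes, integrated over its vertical bonds. A left frame attached at $x$ and a right frame attached at $y$ contribute the extra factors
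\begin{equation}\label{eq:frames}
p_{a_j\eps}(\xi'_eu_x^{-1}\xi_e^{-1})\qquad\text{and}\qquad p_{a_j\eps}(u_y\xi'_e\xi_e^{-1})\;.
\end{equation}
In particular $\Tr T_\emptyset^M=Z$. In $\Tr T_J^M$, each frame of $j$ integrates to $p_{La_j}$, evaluated at the holonomy around a vertical circle. Since $p_t\le C\min(1,t)^{-d/2}$,
\begin{equation}\label{eq:trace}
\Tr T_J^M\le Z\prod_{j\in J}Ca_j^{-d}\;.
\end{equation}

\subsection{A sublinear expectation}

Apply Lemma~\ref{lem:weights} to each $Q_e$. For $y=(\eta_e,s_e)_{e\in E}$, put $q(\xi,y)=\prod_eq_{s_e}(\xi_e\eta_e^{-1})$. This kernel defines an operator $\mathsf q$ from functions of $\xi$ to functions of $y$, with $\mathsf q^*\mathsf q=\mathsf Q$. The Gaussian kernel $\mathsf K$ is positive semi-definite. Hence $T_J=\mathsf B^*\mathsf B\ge0$, where $\mathsf B=(\mathsf q\otimes\mathsf K^{1/2})W^{1/2}P$. For every bounded operator $\mathsf C$ on functions of $y$, H\"older's inequality gives
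\begin{equation}\label{eq:dom}
\|T[\mathsf q^*\mathsf C\mathsf q]\|_M=\|\mathsf B^*(\mathsf C\otimes1)\mathsf B\|_M\le\|\mathsf C\|\,\|T_J\|_M\;.
\end{equation}
We will use two kinds of $\mathsf C$. The first is a composition operator. The second averages $\eta_e\mapsto\eta_ez$ over a conjugation invariant probability measure $\nu(\mrd z)$. The latter is a contraction, and it replaces $Q_e$ by $\nu*Q_e$ in $\mathsf q^*\mathsf C\mathsf q$.

For $\Phi(\xi,y,\xi')\ge0$, define
\[
\mathsf k_\Phi(\xi,\xi')=\int q(\xi,y)q(\xi',y)\Phi(\xi,y,\xi')\mrd y\;,\qquad\cN(\Phi)=\frac{\|T[\mathsf k_\Phi]\|_M}{\|T_J\|_M}\;.
\]
The kernel $\mathsf k_\Phi$ is bounded for every $\Phi$ used below. The functional $\cN$ is homogeneous, subadditive, and invariant under $\xi\leftrightarrow\xi'$, and $\cN(1)=1$. It is also monotone, because for even $M$ the number $\|T[\mathsf k]\|_M^M$ is an integral of a product of kernels. By the arithmetic--geometric mean inequality, $\cN$ therefore satisfies H\"older's inequality. Finally, \eqref{eq:dom} shows that
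\begin{equation}\label{eq:N}
\cN(\Phi)\le\|\mathsf C\|\quad\text{whenever }\mathsf k_\Phi\le\mathsf q^*\mathsf C\mathsf q\text{ pointwise.}
\end{equation}

The next lemma rests on Ky Fan's comparison of eigenvalues with those of the real part \cite{Fan}.

\begin{lemma}\label{lem:LZ}
Let $T\ge0$ be Hilbert--Schmidt, let $f$ be bounded and self-adjoint, and let $M\ge2$. Then
\[
\|e^{-f}Te^f\|_M^2\le\|T\|_M\,\|\Re(e^{-2f}Te^{2f})\|_M\;.
\]
\end{lemma}

\begin{proof}
The squares $\lambda_i$ of the non-zero singular values of $e^{-f}Te^f$ are the non-zero eigenvalues of $e^fTe^{-2f}Te^f$. By cyclic permutation, they are also the non-zero eigenvalues of $S=T^{1/2}e^{-2f}Te^{2f}T^{1/2}$, with algebraic multiplicity. Schur triangularisation gives orthonormal vectors $\psi_i$ with $\lambda_i=\scal{\psi_i,S\psi_i}$. Since $\lambda_i$ is real, it equals $\scal{\psi_i,(\Re S)\psi_i}$. Thus $(\sum_i\lambda_i^{M/2})^{2/M}\le\|\Re S\|_{M/2}$. Now apply H\"older's inequality to $\Re S=T^{1/2}\Re(e^{-2f}Te^{2f})T^{1/2}$.
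\end{proof}

\section{Diamagnetic inequality for non-Abelian gauge theories}\label{sec:dia}

In this section we prove Theorem~\ref{thm:dia}, together with a bound on the central part of the curvature. We keep setting (P) and the notation of Section~\ref{sec:transfer} until Section~\ref{subsec:central}.

\subsection{Bounds in one layer}

For a triple $(\xi,y,\xi')$, set $k_e=\xi'_e\eta_e^{-1}$ and $R_e=|k_e-s_e|$. For $e$ in a chain, let $\gamma_e$ be the ordered product of the $\eta_{e'}$ over the links $e'$ that precede $e$ in that chain. Put
\[
X_e=\gamma_ek_e\gamma_e^{-1}-1\;,\qquad\text{so that}\quad|X_e|\le2R_e\;.
\]

\begin{lemma}\label{lem:layer}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $0\le\lambda_e\le c_0/t_e$, then $\cN(\exp\sum_e\lambda_eR_e^2)\le\exp(C\sum_et_e\lambda_e)$.
\item Let $w_e\in\M$ be indexed by the links in the chains. Suppose either that the $w_e$ are constants, or that $w_e=h_j\Gamma_j(\eta)^{-1}$ for $e\in j$, with constants $h_j\in\M$ satisfying $\tau_j|h_j|\le c$. Then
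\[
\cN\Big(\exp\sum_e\scal{w_e,X_e}\Big)\le C\exp\Big(C\sum_et_e|w_e|^2\Big)\;.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $\theta_e=\lambda_et_e/c_0$. By convexity, $e^{\lambda_eR_e^2}\le1-\theta_e+\theta_ee^{c_0R_e^2/t_e}$. By Lemma~\ref{lem:weights}(c), the kernel $\mathsf k_\Phi$ is at most the product over $e$ of $(1-\theta_e)Q_e+C\theta_e\,\nu_e*Q_e$. This product is $\mathsf q^*\mathsf C\mathsf q$ with $\|\mathsf C\|\le\prod_e(1+C\theta_e)$, so \eqref{eq:N} applies.

For (ii), note that $\lambda_e:=|w_e|$ is constant in both cases. A link with $t_e\lambda_e>c$ contributes at most $C\lambda_e\le Ct_e\lambda_e^2$ to the exponent. We may thus assume $t_e\lambda_e\le c$ for all $e$. Let $\bar w_e$ be the orthogonal projection of $w_e$ onto $\mfg$. Since $X_e$ lies within $CR_e^2$ of $\mfg$, we have $|\scal{w_e-\bar w_e,X_e}|\le C\lambda_eR_e^2$.

Let $\Theta$ be the map of $y$ that replaces $\eta_e$ by $e^{v_e}\eta_e$ for each link in a chain, where $v_e=t_e\gamma_e^{-1}\bar w_e\gamma_e$. Lemma~\ref{lem:weights}(b) gives
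\begin{equation}\label{eq:shift}
2\sum_e\scal{w_e,X_e}\le\log\frac{q(\xi',\Theta y)}{q(\xi',y)}+C\sum_e\big(t_e\lambda_e^2+t_e\lambda_e+\lambda_eR_e^2\big)\;.
\end{equation}

To find the Jacobian of $\Theta$, use the partial products $\gamma_e\eta_e$ as coordinates on each chain. This change of variables preserves Haar measure. In these coordinates, $\Theta$ multiplies $\gamma_e\eta_e$ on the left by $\prod_{e'\le e}\exp(t_{e'}\bar w_{e'})$. If the $w_e$ are constant, $\Theta$ therefore preserves the measure.

In the second case, the multipliers depend only on the last coordinate $\Gamma_j(\eta)$. That coordinate is transformed by a map of $G$ within $C\tau_j|h_j|$ of the identity in $C^1$, and the others are translated. So $\Theta$ is a bijection with Jacobian at least $\exp(-C\sum_j\tau_j|h_j|)$.

In both cases, composition with $\Theta$ has norm at most $\exp(C\sum_et_e\lambda_e)$. By \eqref{eq:N}, this also bounds $\cN\big(q(\xi',\Theta y)/q(\xi',y)\big)$. Combine this with \eqref{eq:shift}, the Cauchy--Schwarz inequality and (i). The proof is completed by $\sum_et_e\lambda_e\le3+\sum_et_e\lambda_e^2$.
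\end{proof}

\begin{proposition}\label{prop:layer}
Let $f(\xi)=\sum_{j\in J}\scal{h_j,\Gamma_j(\xi)}$ with $h_j\in\M$, and let $\sigma^2=\sum_j\tau_j|h_j|^2$. Then
\[
\|e^{-f}T_Je^f\|_M\le e^{C\sigma^2}\|T_J\|_M\;.
\]
\end{proposition}

\begin{proof}
The main step is to show that
\begin{equation}\label{eq:half}
\cN\big(e^{f(\xi')-f(\eta)}\big)\le Ce^{C\sigma^2}\;.
\end{equation}
A chain with $\tau_j|h_j|>c$ contributes at most $C|h_j|\le C\tau_j|h_j|^2$ to the exponent. We may therefore assume that every $\tau_j|h_j|$ is below a small constant, to be chosen later.

Telescoping gives $\Gamma_j(\xi')\Gamma_j(\eta)^{-1}=\prod_{e\in j}(1+X_e)$. Let $U_e$ be the sum of the $X_{e'}$ over the links $e'$ that follow $e$ in its chain. Summation by parts gives
\[
\prod_{e\in j}(1+X_e)-1=\sum_{e\in j}X_e+\sum_{e\in j}\Big(\prod_{e'<e}(1+X_{e'})\Big)X_eU_e\;.
\]
The products in the last sum are unitary. Hence, for any $\kappa,\theta_j>0$,
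\begin{align*}
f(\xi')-f(\eta)&\le\sum_j\sum_{e\in j}\Big(\scal{h_j\Gamma_j(\eta)^{-1},X_e}+2|h_j|R_e|U_e|\Big)\\
&\le\sum_j\sum_{e\in j}\Big(\scal{h_j\Gamma_j(\eta)^{-1},X_e}+\frac{\kappa\theta_jt_e}{\tau_j^2}|U_e|^2+\frac{\tau_j^2|h_j|^2}{\kappa\theta_jt_e}R_e^2\Big)=:I_1+I_2+I_3\;.
\end{align*}
We take $\kappa$ small, depending only on $G$, and set $\theta_j=\max\{a_j,3\tau_j^2|h_j|^2/(\kappa c_0)\}$. If the $\tau_j|h_j|$ are small enough, then $\theta_j\le1$. Also $\sum_j\theta_j\le1+C\sigma^2$. By H\"older's inequality, it suffices to prove $\cN(e^{3I_i})\le Ce^{C\sigma^2}$ for $i=1,2,3$.

For $I_1$, this is Lemma~\ref{lem:layer}(ii). For $I_2$, choose one link $e_j$ in each chain, independently, with probabilities $t_e/\tau_j$. Let $z_j$ be independent standard Gaussian vectors in $\M$. Jensen's inequality gives
\[
e^{3I_2}\le\E_{(e_j)}\exp\Big(\sum_j\frac{3\kappa\theta_j}{\tau_j}|U_{e_j}|^2\Big)=\E_{(e_j),(z_j)}\exp\Big(\sum_j\Big(\frac{6\kappa\theta_j}{\tau_j}\Big)^{1/2}\scal{z_j,U_{e_j}}\Big)\;.
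\]
By subadditivity of $\cN$ and Lemma~\ref{lem:layer}(ii) with constant $w_e$,
\[
\cN(e^{3I_2})\le C\,\E\exp\Big(C\kappa\sum_j\theta_j|z_j|^2\Big)\le C\exp\Big(C\sum_j\theta_j\Big)\;,
\]
provided $\kappa$ is small.

For $I_3$, apply Lemma~\ref{lem:layer}(i) with $t_e\lambda_e=3\tau_j^2|h_j|^2/(\kappa\theta_j)\le c_0$. The chain of $j$ has at most $3a_j/\eps$ links, and $(3a_j/\eps)\tau_j=9a_j^2\le9\theta_j$. Thus $\sum_et_e\lambda_e\le27\sigma^2/\kappa$. This proves \eqref{eq:half}.

Now let $Y=2f(\xi')-2f(\xi)$. Apply \eqref{eq:half} to multiples of $f$, and use the symmetry $\xi\leftrightarrow\xi'$ and the Cauchy--Schwarz inequality. This gives
\[
\cN(\cosh\lambda Y)\le Ce^{C\lambda^2\sigma^2}\qquad\text{for all }\lambda\in\R\;.
\]
If $0<\sigma\le1$, then $\cosh Y\le1+\sigma^2\cosh(Y/\sigma)$, so $\cN(\cosh Y)\le1+C\sigma^2$. If $\sigma\ge1$, the prefactor can be absorbed in the exponent. In both cases $\cN(\cosh Y)\le e^{C\sigma^2}$. Since $f$ commutes with $P$, we have $\Re(e^{-2f}T_Je^{2f})=T[\mathsf Q\cosh Y]$, and Lemma~\ref{lem:LZ} concludes the proof.
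\end{proof}

\subsection{Bounds on holonomies}

\begin{proof}[Proof of Theorem~\ref{thm:dia}]
For each $j$, take Haar variables $z_j^\pm$ and Brownian motions $B_j^\pm$ on $G$ started at $1$, all independent of each other and of the fields. Let $\ell^-_{j,i}$ and $\ell^+_{j,i}$ be the lowest $i$ bonds of the left and right sides of $r_j$, oriented upwards. In the $i$-th row above the bottom of $r_j$, for $0\le i\le b_j/\eps$, define the left and right frames by
\[
B_j^-(ia_j\eps)\,z_j^-\,\g(\ell^-_{j,i})\qquad\text{and}\qquad\g(\ell^+_{j,i})^{-1}z_j^+B_j^+(ia_j\eps)\;.
\]
Given the fields, these are Markov chains in $i$ with Haar initial law and transition densities \eqref{eq:frames}. Let $D_j$ be the value of $\Gamma_j$ on the top side of $r_j$ minus its value on the bottom side. In the top value, the factors between $z_j^-$ and $z_j^+$ form the holonomy along the left, top and right sides. Therefore
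\begin{equation}\label{eq:D}
|\g(\partial r_j)-1|\le|D_j|+|B_j^-(|r_j|)-1|+|B_j^+(|r_j|)-1|\;.
\end{equation}

Let $J_i$ index the rectangles that cross the $i$-th layer, $i\in\Z/M\Z$. Their horizontal projections have disjoint interiors. Fix $h_j\in\M$ and put $f_i=\sum_{j\in J_i}\scal{h_j,\Gamma_j}$. Then
\[
Z\,\E\exp\Big(\sum_j\scal{h_j,D_j}\Big)=\Tr\prod_{i=1}^M\big(e^{-f_i}T_{J_i}e^{f_i}\Pi_i\big)\;.
\]
Here $\Pi_i\colon\mathcal H_{J_{i+1}}\to\mathcal H_{J_i}$ integrates out the frames of the rectangles that start at the top of layer $i$. It regards the result as constant in the frames of the rectangles that end there. In particular, $\Pi_i$ is a contraction.

The rectangle $r_j$ crosses $b_j/\eps$ layers. H\"older's inequality, Proposition~\ref{prop:layer} and \eqref{eq:trace} therefore yield
\[
\E\exp\Big(\sum_j\scal{h_j,D_j}\Big)\le\prod_j\big(Ca_j^{-d}\big)^{b_j/L}e^{C|h_j|^2|r_j|}\;.
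\]
Average over independent centred Gaussian vectors $h_j$ with covariance $2c/|r_j|$ times the identity. For small $c$, we get
\[
\E\exp\Big(c\sum_j|D_j|^2/|r_j|\Big)\le\prod_jCa_j^{-db_j}\;.
\]
By \eqref{eq:D}, $\E[|D_j|^2\mid\g]\ge\frac13|\g(\partial r_j)-1|^2-C|r_j|$. The theorem follows from the conditional Jensen inequality.
\end{proof}

\subsection{Bounds on the central flux}\label{subsec:central}

Holonomies do not detect flux that winds around the centre of $G$, so we bound it separately. For a plaquette $p\subset[0,1]^2$, let $F(p)$ be the orthogonal projection of $\log g(\partial p)$ onto $\mfz$. For a rectangle $r$, put $F(r)=\sum_{p\subset r}F(p)$.

\begin{lemma}\label{lem:twist}
Assume \textup{(P)} or \textup{(A)}. For any conjugation invariant probability measures $\nu_p$ on $G$,
\[
\E\prod_p\frac{(\nu_p*Q)(\g(\partial p))}{Q(\g(\partial p))}\le1\;.
\]
\end{lemma}

\begin{proof}
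In setting (P), take $J=\emptyset$. Then $Z$ times the expectation equals $\Tr\prod_iT[\mathsf q^*\mathsf C_i\mathsf q]$, where each $\mathsf C_i$ is an average of translations. By H\"older's inequality and \eqref{eq:dom}, this is at most $\|T_\emptyset\|_M^M=Z$.

In setting (A), we use the positivity behind \cite{BFS79,CC}. Diagonalise $\pi=\bigoplus_i\chi_i$, and expand every factor $\exp\big(2\Re\chi_i(g_{xy})\overline{\phi^i_x}\phi^i_y\big)$ in a power series. With the factors $e^{-|\phi_x|^2-|\phi_y|^2}$ included, the sum of absolute values is at most $1$. Since $\rho_x$ is radial, each monomial in $\phi$ and $\bar\phi$ has a non-negative integral. Integrating out $\phi$ thus gives a summable combination of characters of $g$ with non-negative coefficients.

The Fourier coefficients of $Q$ are also non-negative and summable, and a character has Haar integral $0$ or $1$. So $Z$ is a sum of non-negative terms. Replacing $Q$ by $\nu_p*Q$ multiplies each term by a number of modulus at most $1$.
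\end{proof}

\begin{proposition}\label{prop:flux}
Assume \textup{(P)} or \textup{(A)}. For all $w_p\in\mfz$, indexed by the plaquettes in $[0,1]^2$,
\[
\E\exp\Big(\sum_p\scal{w_p,F(p)}\Big)\le C\exp\Big(C\eps^2\sum_p|w_p|^2\Big)\;.
\]
In particular, $\E\exp(c|F(r)|^2/|r|)\le C$ for every rectangle $r\subset[0,1]^2$.
\end{proposition}

\begin{proof}
Write $t=\eps^2$ and $k_p=\g(\partial p)$. As before, plaquettes with $t|w_p|>c$ are handled by the trivial bound, so assume that there are none.

Let $0\le\lambda_p\le c_0/t$. By convexity and Lemma~\ref{lem:weights}(c), we have $Q(k)e^{\lambda_p|k-1|^2}\le(1+Ct\lambda_p)(\nu_p*Q)(k)$, where $\nu_p$ is a mixture of $\delta_1$ and $\nu$. Lemma~\ref{lem:twist} then gives
\[
\E\exp\Big(\sum_p\lambda_p|k_p-1|^2\Big)\le\exp\Big(Ct\sum_p\lambda_p\Big)\;.
\]
Next let $\nu_p$ be the Dirac mass at the central element $\exp(2tw_p)$. Lemmas~\ref{lem:twist} and~\ref{lem:weights}(b) give
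\[
\E\exp\sum_p\Big(2\scal{w_p,F(p)}-C|w_p|\big(t|w_p|+t+|k_p-1|^2\big)\Big)\le1\;.
\]
The first claim follows from the Cauchy--Schwarz inequality and $t\sum_p|w_p|\le1+t\sum_p|w_p|^2$. The second follows by Gaussian integration in $w$.
\end{proof}

For $G=U(1)$, this gives the $\sqrt q$ growth of the $q$-th moments of plaquette sums anticipated in \cite[Sec.~4]{CC}.

\section{Lattice $1$-forms}\label{sec:forms}

In this section and the next, we work on the lattice $2^{-N}\Z^2\cap[0,1]^2$ with $N\ge0$. A \emph{segment} is a positively oriented axis-parallel lattice segment of positive length. A \emph{$1$-form} $A$ assigns an element of $\mfg$ to each positively oriented bond. We write $A(\ell)$ for its sum along a segment and $A(\partial r)$ for its signed sum around a rectangle. The $1$-form $\log g$ is defined bond by bond.

The norm of \cite{Che19,CC} is
\[
|A|_\beta=\sup_\ell\frac{|A(\ell)|}{|\ell|^\beta}+\sup_{\ell,\bar\ell}\frac{|A(\ell)-A(\bar\ell)|}{(|\ell|\,\mathrm{dist}(\ell,\bar\ell))^{\beta/2}}\;,
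\]
where $\ell,\bar\ell$ range over opposite sides of rectangles. It is more convenient to work with
\[
[A]_\beta=\sup_\ell\frac{|A(\ell)|}{|\ell|^\beta}+\sup_r\frac{|A(\partial r)|}{|r|^{\beta/2}}\;.
\]
We have $|A|_\beta\le C[A]_\beta$. Indeed, if $\mathrm{dist}(\ell,\bar\ell)\ge|\ell|$, we bound $A(\ell)$ and $A(\bar\ell)$ separately. Otherwise we bound $A(\partial r)$ and the two short sides of $r$. Both norms are non-decreasing in $\beta$, so in upper bounds we may assume $\beta\ge\frac34$.

A lattice rectangle is \emph{dyadic} if it is a product of two dyadic intervals. A segment is dyadic if its projection in its own direction is a dyadic interval. Every lattice interval splits into dyadic intervals, with at most two of each length. Consequently, up to a factor $C_\beta$, the suprema in $[A]_\beta$ may be restricted to dyadic segments and rectangles. By subadditivity, the same holds for $\sup_r|g(\partial r)|_G/|r|^{\beta/2}$.

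Dyadic squares of side $2^{-m}$ are called \emph{$m$-cells}. Their sides are \emph{$m$-bonds} and their corners are \emph{$m$-sites}.

\section{Gauge fixing}\label{sec:gauge}

This section is deterministic. Let $\omega(a)=\sqrt a\log(e/a)$ for $a\in(0,1]$, and note that $\omega\le2$.

\begin{definition}
A gauge field $g$ is \emph{$\delta$-flat} on a dyadic square $D$ if $|g(\partial r)|_G\le\delta\,\omega(|r|/|D|)$ for every dyadic rectangle $r\subset D$. We set
\[
\cE_\delta(g)=\max\sum_i|D_i|^{-1}\;,\qquad\cF(g)=\max_{r\text{ dyadic}}\frac{|F(r)|}{\omega(|r|)}\;.
\]
The first maximum is over families of dyadic squares $D_i$ with disjoint interiors, on none of which $g$ is $\delta$-flat.
\end{definition}

\begin{theorem}\label{thm:gauge}
There is $\delta>0$, depending only on $G$, such that every gauge field $g$ admits $u\in\mathfrak G$ with
\[
|\log g^u|_\beta\le C_\beta\big(1+\cE_\delta(g)^{1/2}+\cF(g)\big)\qquad\text{for all }\beta\in(0,1)\;.
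\]
If $G$ is Abelian, the term $\cE_\delta(g)^{1/2}$ can be omitted.
\end{theorem}

The proof is given in Section~\ref{subsec:proof}. In the lemmas leading up to it, $G$ may be any compact connected Lie group with a bi-invariant metric.

We call a segment $\ell$ \emph{straight} if all its bonds carry the value $\exp(\eps X/|\ell|)$ for one $X\in\mfg$ with $|X|=|g(\ell)|_G$. Subsegments of straight segments are straight. Any segment can be made straight by a gauge transformation supported on its interior sites.

\subsection{Landau gauge}

\begin{lemma}\label{lem:Landau}
There is $\delta_0>0$ with the following property. Suppose $g$ is $\delta_0$-flat on $[0,1]^2$, and that, for some $0\le k\le N$, every $k$-bond $b$ satisfies $|g(b)|_G\le\delta_0$. Then there is $u$, equal to $1$ at the $k$-sites and on every straight $k$-bond, such that $A=\log g^u$ satisfies $|A(b)|<\pi/4$ on all lattice bonds and $[A]_\beta\le C_{k,\beta}$ for all $\beta<1$.
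\end{lemma}

\begin{proof}
Set $u=1$ at the $k$-sites. Suppose $u$ is defined at the $m$-sites. Let $a_m$ be the maximum of $|g^u(b)|_G$ over $m$-bonds, and let $f_m=\delta_0\omega(4^{-m})$. At the midpoint of each $m$-bond $b$, choose $u$ so that both halves have holonomy $\exp(\frac12\log g^u(b))$.

Now consider an $m$-cell. Let $X_b,X_t,Y_l,Y_r$ be the logarithms of the holonomies along its bottom, top, left and right sides. Choose $u$ at the centre so that the horizontal $(m+1)$-bond entering the centre has logarithm $\frac14(X_b+X_t)$.

Suppose $a_m$ and $\delta_0$ are small, and write $\approx$ for equality up to $O(a_m^2+f_{m+1})$. The Baker--Campbell--Hausdorff formula around the cell gives $X_t-X_b\approx Y_r-Y_l$. Around the two left subcells, it shows that both new vertical bonds have logarithm
\[
\approx\tfrac12Y_l+\tfrac14(X_t-X_b)\approx\tfrac14(Y_l+Y_r)\;.
\]
Around the lower-right subcell, it shows that the remaining horizontal bond has logarithm
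\[
\approx\tfrac12X_b+\tfrac14(Y_r-Y_l)\approx\tfrac14(X_b+X_t)\;.
\]
Hence
\[
a_{m+1}\le\tfrac12a_m+C(a_m^2+f_{m+1})\;.
\]
For small $\delta_0$, induction gives $a_m\le C\delta_0<\pi/4$ and $a_{m+1}\le\frac34a_m+Cf_{m+1}$. In particular $\sum_ma_m\le C$. Next, $2^{m+1}a_{m+1}\le(1+Ca_m)2^ma_m+C(m+1)$, so
\[
a_m\le C(2^k+m^2)2^{-m}\le C_{k,\beta}2^{-m\beta}\;.
\]
By construction, every $m$-bond with $m\ge k$ is straight for $g^u$. Also $u=1$ on the $k$-bonds that were straight for $g$.

We now bound $[A]_\beta$ for $\beta\ge\frac34$, allowing constants to depend on $k$ and $\beta$. By flatness, $|g(\partial r)|_G\le C|r|^{\beta/2}$ for all rectangles. Let $\ell$ be a dyadic segment of length $2^{-i}$, where $i\ge k$. It is a side of a possibly degenerate rectangle $r_\ell$ inside an $i$-cell, whose other three sides are contained in $i$-bonds. Since those bonds are straight,
\begin{equation}\label{eq:segment}
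|g^u(\ell)|_G\le3a_i+|g(\partial r_\ell)|_G\le C2^{-i\beta}\;,\qquad|A(\ell)|\le3a_i+|A(\partial r_\ell)|\;.
\end{equation}

It thus suffices to prove $|A(\partial r)|\le C|r|^{\beta/2}$ for dyadic $r$. After cutting $r$ into at most $4^k$ pieces, we may assume its sides are $2^{-j}$ and $2^{-m}$ with $k\le j\le m$. By symmetry, we take the long side horizontal.

Write $\Delta(r)=\log g^u(\partial r)$. Suppose a dyadic rectangle $r'$ of height $2^{-m}$ has left and right halves $r_1,r_2$ of width $2^{-i}$, where $j<i\le m$. Then $g^u(\partial r')=\gamma g^u(\partial r_2)\gamma^{-1}g^u(\partial r_1)$, where $\gamma$ is the holonomy along the bottom of $r_1$. By \eqref{eq:segment},
\[
|\Delta(r')-\Delta(r_1)-\Delta(r_2)|\le C\big(|\gamma|_G+|\Delta(r_1)|\big)|\Delta(r_2)|\le C2^{-i\beta}2^{-(i+m)\beta/2}\;.
\]
For an $m$-cell $p$, straightness gives $|A(\partial p)-\Delta(p)|\le Ca_m^2$. Bisecting $r$ down to its $m$-cells, we obtain
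\[
|A(\partial r)-\Delta(r)|\le C\sum_{i=j+1}^m2^{i-j}2^{-i\beta}2^{-(i+m)\beta/2}+C2^{m-j}2^{-2m\beta}\le C2^{-(j+m)\beta/2}\;,
\]
where we used $3\beta/2>1$. Since $|\Delta(r)|\le C|r|^{\beta/2}$, the proof is complete.
\end{proof}

\subsection{Axial gauge and adapted partitions}

In this subsection $G$ is simply connected. Then, for each $C$, there is $C'$ such that every $C$-Lipschitz map $\partial[0,1]^2\to G$ has a $C'$-Lipschitz extension to the square. Indeed, by Arzel\`a--Ascoli, every such loop is uniformly close to one of finitely many Lipschitz loops. Each of those has a Lipschitz filling, and nearby loops are joined by a geodesic homotopy.

\begin{lemma}\label{lem:axial}
There is $\delta_1>0$ with the following property. If $g$ is $\delta_1$-flat on $[0,1]^2$ and the four sides of the square are straight, then there is $u$, equal to $1$ on the boundary, with $[\log g^u]_\beta\le C_\beta$ for all $\beta<1$.
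\end{lemma}

\begin{proof}
Let $k$ be a large integer and $\delta_1=\min(\delta_0,2^{-k})$. If $N\le k$, take $u=1$. Otherwise, for each $k$-site $x$, let $v_x$ be the holonomy from the origin up the left side and then horizontally to $x$. For a $k$-bond $xy$, the element $v_xg(xy)v_y^{-1}$ is either trivial or conjugate to a holonomy around a rectangle. So it lies within $C2^{-k}$ of the identity.

On boundary $k$-bonds, straightness gives $|g(xy)|_G\le C2^{-k}$. Hence $v$ is $C$-Lipschitz on the boundary $k$-sites, with $C$ independent of $k$. Interpolate along geodesics, and extend to a $C'$-Lipschitz map $\Psi$ on the square. Set $u_x=\Psi_x^{-1}v_x$ at the $k$-sites and $u=1$ elsewhere. Then $u=1$ on the boundary, and every $k$-bond satisfies $|g^u(xy)|_G\le(C+C')2^{-k}$. Fix $k$ so that this is at most $\delta_0$, and apply Lemma~\ref{lem:Landau} to $g^u$.
\end{proof}

\begin{lemma}\label{lem:adapted}
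For every $g$ and $\delta\le\delta_1$, there is $u$ with $[\log g^u]_\beta\le C_\beta(1+\cE_\delta(g)^{1/2})$ for all $\beta<1$.
\end{lemma}

\begin{proof}
Straighten the sides of the unit square, and then proceed recursively. Let $D$ be a dyadic square with straight sides. If $D$ is a plaquette or $g$ is $\delta$-flat on $D$, we call $D$ \emph{final}. Otherwise we \emph{split} $D$ into four squares, and straighten the four segments that join its centre to the midpoints of its sides.

The final squares partition $[0,1]^2$. In each one that is not a plaquette, apply Lemma~\ref{lem:axial} after rescaling. This does not change the field on the sides of any final square. Let $A$ be the logarithm of the resulting field, and let $s_D$ be the side length of $D$. For segments $\ell$ and rectangles $r$ in a final square $D$,
\[
|A(\ell)|\le C_\beta(|\ell|/s_D)^\beta\;,\qquad|A(\partial r)|\le C_\beta(|r|/|D|)^{\beta/2}\;.
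\]

Let $S=\sum_{D\text{ final}}|D|^{-1}$. Every final square other than $[0,1]^2$ is a child of a split square. Every split square contains a minimal split square, and the minimal ones have disjoint interiors. Summing the geometric series over their ancestors gives $S\le1+16\cdot\frac43\,\cE_\delta(g)$.

For any rectangle $r$, additivity and H\"older's inequality with exponents $\frac2\beta,2,\frac2{1-\beta}$ give
\[
|A(\partial r)|\le C_\beta\sum_{D\text{ final}}|r\cap D|^{\beta/2}|D|^{-1/2}|D|^{(1-\beta)/2}\le C_\beta|r|^{\beta/2}S^{1/2}\;.
\]
For any segment $\ell$, use the final squares that border it on one fixed side. Their side lengths sum to at most $1$, and each satisfies $s_D^{-1}\le S^{1/2}$. Hence
\[
|A(\ell)|\le C_\beta S^{1/2}\sum_D|\ell\cap D|^\beta s_D^{1-\beta}\le C_\beta S^{1/2}|\ell|^\beta\;.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauge}}\label{subsec:proof}

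We need one more gauge, for fields whose flux is too large for the lattice to resolve.

\begin{lemma}\label{lem:random}
Every $g$ admits $u$ with $[\log g^u]_\beta\le C_\beta\,\eps^{-(3+\beta)/4}$ for all $\beta\in[\frac34,1)$.
\end{lemma}

\begin{proof}
Choose the $u_x$ independent and Haar distributed. Along any segment, the variables $g^u_{xy}$ are then independent and Haar distributed. Their logarithms are bounded, and they are centred because the cut locus is null. There are at most $C\eps^{-3}$ segments. By Hoeffding's inequality and a union bound, some $u$ satisfies
\[
|(\log g^u)(\ell)|\le C\sqrt{(N+1)|\ell|/\eps}\qquad\text{for all }\ell\;.
\]
A rectangle with longer side $a$ has area at least $a\eps$. Hence $[\log g^u]_\beta\le C\sqrt{N+1}\,\eps^{-(1+\beta)/2}$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
The universal cover of $G$ is $\tilde G=\mfz\times G'$, where $G'$ is compact and simply connected. The covering map is a local isometry with central kernel.

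Lift $g$ to a $\tilde G$-valued field $\tilde g=(B,g')$ such that $\tilde g(\partial p)=\exp_{\tilde G}(\log g(\partial p))$ for every plaquette. To do so, lift arbitrarily on the left side and on the horizontal bonds, and then fix the remaining bonds one plaquette at a time. The $\mfz$-valued $1$-form $B$ satisfies $B(\partial p)=F(p)$.

Choose $\delta\le\delta_1(G')$ such that $4\delta$ is smaller than the injectivity radius of $G$. Suppose $g$ is $\delta$-flat on $D$. We claim that $|\tilde g(\partial r)|_{\tilde G}=|g(\partial r)|_G$ for every dyadic $r\subset D$. This holds for plaquettes. If it holds for the two halves of $r$, then $|\tilde g(\partial r)|_{\tilde G}\le4\delta$, so it holds for $r$ too. It follows that $g'$ is $\delta$-flat on $D$, and therefore $\cE_\delta(g')\le\cE_\delta(g)$. Lemma~\ref{lem:adapted} gives a $1$-form $A'$ such that $\exp A'$ is gauge equivalent to $g'$ and $[A']_\beta\le C_\beta(1+\cE_\delta(g)^{1/2})$. If $G$ is Abelian, then $G'$ is trivial and $A'=0$.

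Next we find a $\mfz$-valued $1$-form $A''$ with $A''(\partial p)=F(p)$ and $[A'']_\beta\le C_\beta\cF(g)$. We may assume $\cF(g)>0$ and treat one orthonormal coordinate of $\mfz$ at a time. Take a $U(1)$-valued field with plaquette holonomies $\exp(\mathrm i\delta_0F(p)/\cF(g))$, in a gauge where three sides of the square have trivial holonomy. Lemma~\ref{lem:Landau} applies with $k=0$. The resulting $1$-form is smaller than $\pi/4$ on every bond, so its sum around $p$ equals $\mathrm i\delta_0F(p)/\cF(g)$ exactly. Rescaling gives $A''$.

The form $A''-B$ is closed, hence a gradient. So $A=A'+A''$ satisfies $\exp A=g^u$ for some $u\in\mathfrak G$. Moreover,
\[
[A]_\beta\le C_\beta\big(1+\cE_\delta(g)^{1/2}+\cF(g)\big)\qquad\text{for all }\beta<1\;,
\]
without the middle term if $G$ is Abelian. If $|A(b)|$ is below the injectivity radius on every bond, then $A=\log g^u$ and we are done. Otherwise $[A]_\alpha\ge c\eps^{-\alpha}$ for every $\alpha<1$. In that case we use the gauge of Lemma~\ref{lem:random} instead. For $\beta\ge\frac34$, it satisfies $[\log g^u]_\beta\le C_\beta[A]_{(3+\beta)/4}$, which again gives the claim.
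\end{proof}

\begin{remark}
If $G$ is simply connected and $\Lambda$ is the unit torus, then Lemma~\ref{lem:adapted} alone suffices, and opposite sides can be straightened in the same way. In that case $\mbu$ in Theorem~\ref{thm:main} can be chosen periodic.
\end{remark}

\section{Moment bounds on the gauge field marginal}\label{sec:moments}

We now combine Sections~\ref{sec:dia} and~\ref{sec:gauge} to prove Theorem~\ref{thm:main}, and then show the limits of the result.

\begin{lemma}\label{lem:tails}
Let $\delta$ be as in Theorem~\ref{thm:gauge}. In setting \textup{(P)}, we have $\E e^{c\,\cE_\delta(\g)}\le C$. In settings \textup{(P)} and \textup{(A)}, we have $\E e^{c\,\cF(\g)^2}\le C$.
\end{lemma}

\begin{proof}
A dyadic square $D$ contains at most $(i+1)2^i$ dyadic rectangles of area $2^{-i}|D|$. By Proposition~\ref{prop:flux}, for $K\ge1$,
\[
\P[\cF(\g)>K]\le C\sum_{i\ge0}(i+1)2^ie^{-cK^2(1+i\log2)^2}\le Ce^{-cK^2/2}\;.
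\]
This proves the second claim.

For the first, let $c$ be the constant of Theorem~\ref{thm:dia} and put $c'=c\delta^2/2$. For a dyadic rectangle $r\subset D$, write $\lambda(D,r)=|D|^{-1}\log^2(e|D|/|r|)$, so that $\lambda(D,r)\ge|D|^{-1}$. If $\g$ is not $\delta$-flat on $D$, then some dyadic $r\subset D$ satisfies $|\g(\partial r)|_G^2/|r|>\delta^2\lambda(D,r)$. Therefore
\[
e^{c'\cE_\delta(\g)}\le\sum\prod_i\exp\Big(c\frac{|\g(\partial r_i)|_G^2}{|r_i|}-c'\lambda(D_i,r_i)\Big)\;.
\]
The sum is over all families of dyadic squares $D_i$ with disjoint interiors, including the empty family, and all dyadic rectangles $r_i\subset D_i$. By Theorem~\ref{thm:dia}, the expectation is at most
\[
\prod_D\Big(1+\sum_{r\subset D}C|r|^{-d}e^{-c'\lambda(D,r)}\Big)\le\exp\Big(C\sum_{m,i\ge0}(i+1)(4^m2^i)^{d+1}e^{-c'4^m(1+i\log2)^2}\Big)\;.
\]
The right-hand side is finite and depends only on $G$.
\end{proof}

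\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the set of pairs $(g,u)$ that satisfy the bound of Theorem~\ref{thm:gauge} for all rational $\beta\in(0,1)$. This set is Borel, and its section at every $g$ is non-empty. By the Jankov--von Neumann theorem \cite[Thm.~18.1]{Kec}, it admits a universally measurable selection $g\mapsto u$, which agrees almost surely with a Borel map. This defines $\mbu$. For rational $\beta$, the estimate follows from Lemma~\ref{lem:tails} and the Cauchy--Schwarz inequality. For other $\beta$, it follows by monotonicity.
\end{proof}

\begin{remark}\label{rem:sharp}
Take $G=U(1)$ and $H=\{0\}$ in setting (A), with the Villain action. The plaquette holonomies are then $e^{\mathrm iY_p}$, with $Y_p$ independent centred Gaussians of variance $\eps^2$. In every gauge,
\[
|\log\g^u|_1\ge(4\eps)^{-1}\max_p|\g(\partial p)|_G\;,
\]
and the right-hand side diverges in probability. So Theorem~\ref{thm:main} fails at $\beta=1$.

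Next, if $|\log\g^u|_\beta\le K$ and $K\eps^\beta<\pi/4$, then summing over plaquettes gives $|\sum_p\log\g(\partial p)|\le4K$. Hence, for any choice of gauge,
\[
\liminf_{N\to\infty}\P[|\log\g^{\mbu}|_\beta>K]\ge\P[|Y|>4K]\;,
\]
where $Y$ is a standard Gaussian. So the Gaussian tail cannot be improved either.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
We use the neutral component of the field to label the sites near a corner, and the charged component to force flux through one plaquette there. Sites are written in lattice units.

For $\mu>0$, let $w$ solve $(4+\mu)w_x=\sum_{y\sim x}w_y$ at interior sites, with $w=1$ on the boundary. Put $z=(4+\mu)^{-1}$. Then $w_x$ is the sum of $z^{\text{length}}$ over the paths from $x$ that stop on first reaching the boundary. For $N\ge3$, this gives
\[
w_{(2,1)}=z+3z^2+O(z^3)\;,\quad w_{(3,1)}=z+2z^2+O(z^3)\;,\quad w_{(3,2)},\,w_{(2,2)}=O(z^2)\;.
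\]
Fix $\mu$ so large that the first two values differ from each other and from the last two. We can then choose a continuous map $\Psi$ from $\R$ to the unit sphere of $\C^2$ such that $\Psi_x:=\Psi(1-w_x)$ satisfies
\[
\Psi_{(2,1)}=(1,0)\;,\quad\Psi_{(3,1)}=\tfrac1{\sqrt2}(1,1)\;,\quad\Psi_{(3,2)}=\Psi_{(2,2)}=\tfrac1{\sqrt2}(1,\mathrm i)\;.
\]
These four sites bound a plaquette $p$. The product of the numbers $\Psi_x^*\Psi_y$ along $\partial p$ is $(1+\mathrm i)/4$.

For $\lambda,m>0$, let $\rho$ be the law of $(s,\lambda\zeta\Psi(s/m))$. Here $\zeta$ is uniform on $U(1)$, and $s$ is independent of $\zeta$ with density proportional to $e^{-\mu(s-m)^2}$. The neutral part of \eqref{eq:model} is a Gaussian measure with mean $m(1-w)$ and covariance independent of $m$. The remaining weight is bounded above and below, uniformly in $m$. So, as $m\to\infty$, the law of $(g,\zeta)$ converges to the law with density proportional to
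\[
\prod_{p'}Q(g(\partial p'))\prod_{\{x,y\}}\exp\big(2\lambda^2\Re(\bar\zeta_xg_{xy}\zeta_y\,\Psi_x^*\Psi_y)\big)\;,
\]
where the second product is over bonds between interior sites.

As $\lambda\to\infty$, this law concentrates on configurations that maximise each factor of the second product. For these, $g(\partial p)=e^{-\mathrm i\pi/4}$. Taking $\lambda$ and then $m$ large, we obtain $|\g(\partial p)|_G\ge\frac12$ with probability at least $\frac12$. On this event, in every gauge, some bond $b$ of $p$ has $|\log\g^u(b)|\ge\frac18$. Hence $|\log\g^u|_\beta\ge2^{N\beta}/8$.
\end{proof}

\end{document}
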